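\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\rank}{\operatorname{rank}}
\title{A short proof of the de Rham-Higgs comparison for mixed Hodge modules in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the local and global de Rham-Higgs comparison theorems of Zhang \cite{Z}. The local comparison is given by one polynomial formula. The global comparisons all come from one complex which maps to both sides, and reduce to the Poincar\'e lemma for polynomials. The argument also removes a hypothesis on the splitting of the cotangent bundle, and extends the comparison from two consecutive degrees to $p-\ell-1$ consecutive degrees, where $\ell$ is the level of nilpotence.
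\end{abstract}

\section{Introduction}
Let $X$ be a smooth variety of dimension $n$ over a perfect field $k$ of characteristic $p>0$, with relative Frobenius $F:X\to X'$, and let $D\subset X$ be a simple normal crossing divisor. Fix a lifting $(\tilde X,\tilde D)$ to $W_2(k)$. Deligne and Illusie \cite{DI} showed that this lifting decomposes $\tau_{<p}F_*\Omega^*_{X/k}(\log D)$. Ogus-Vologodsky \cite{OV} and Schepler \cite{Sch} added coefficients, and Sheng-Zhang \cite{SZ1,SZ2} treated intersection subcomplexes. For constant coefficients, Achinger-Suh \cite{AS} decomposed the truncation in any $p-1$ consecutive degrees, and Drinfeld, Bhatt-Lurie \cite{BL} and Li-Mondal \cite{LM} reached $p$ degrees. By Petrov \cite{P}, the whole complex need not decompose.

Let $(E,\theta)$ be a Higgs sheaf on $(X',D')$, nilpotent of level $\leq\ell<p$, with inverse Cartier transform $(H,\nabla)$. Zhang \cite{Z} compares the members of a \emph{Hodge pair}
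$$K^*_\Hig\subset\Omega^*(E,\theta),\qquad K^*_\dR\subset\Omega^*(H,\nabla).$$
These are the full complexes or a step of their weight filtrations (type I), the intersection subcomplexes (type II), the Kontsevich subcomplexes of a function $g$ (type III), or a mixture attached to a semistable family $f$ (type IV); see \S2.3. We give simpler proofs of both main findings of \cite{Z}, for all four types.

\subsection{Results}
\subsubsection{The local comparison}
\begin{theorem}\label{local}
Suppose that $E$ is a vector bundle, and let $f\in\Gamma(X,\cO_X)$. On a Zariski neighborhood of any closed point there is an $\cO_{X'}$-linear quasi-isomorphism
$$(K^\bullet_\Hig,\theta-df'\wedge)\longrightarrow F_*(K^\bullet_\dR,\nabla+df\wedge).$$
\end{theorem}
Completing at the point gives \cite[Theorem 1.1]{Z}. The more precise form \cite[Theorem 3.1]{Z} follows in the same way from Theorem \ref{local2} below.

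\subsubsection{The global comparison}
Call a splitting $\Omega^1_{X'/k}(\log D')=\Omega_1\oplus\cdots\oplus\Omega_m$ \emph{compatible} if $dg'$ (in type III) or $df'$ (in type IV) is a section of one summand. In types I and II there is no condition. The trivial splitting is always compatible.

\begin{theorem}\label{global}
Fix a compatible splitting, an integer $a\geq0$, and $a\leq b\leq\infty$. Assume one of the following:
\begin{itemize}
\item[$(1)$] $\min(b,\rank\Omega_i)<p-\ell$ for every $i$;
\item[$(2)$] $b-a\leq p-\ell-2$.
\end{itemize}
Then there is an isomorphism
$$\Phi:\tau_{[a,b]}K^*_\Hig\cong\tau_{[a,b]}F_*K^*_\dR\quad\text{in }D(X').$$
It does not change when summands are reordered or merged, provided that the hypothesis still holds.
\end{theorem}

\begin{theorem}\label{twisted}
For a pair of type \textup{IV} attached to $f$, Theorem \ref{global} also holds, with $\ell=0$, for the complexes $(K^\bullet_\Hig,-df'\wedge)$ and $(K^\bullet_\dR,d+df\wedge)$.
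\end{theorem}

Case (1), with $b=\infty$ or $b=p-\ell-1$, gives the comparisons of \cite[Theorems 4.2, 4.3 and Corollary 1.2]{Z}. There the splitting must also be compatible with $D$ for the weight and intersection complexes. The versions on \v Cech complexes, as in \cite[Propositions 1.1, 1.2]{Z}, are derived in \S4.3. We construct our own cochains and do not compare them with the formulas of \cite{SZ2,Z}.

Case (2) with $b=a+1$ is \cite[Theorem 4.4]{Z}, which assumes $p\geq3$ and $\ell\leq p-3$. That result is announced as \cite[Theorem 1.2]{Z}, where the assumption $p\geq 3$ is not repeated; we need it too. For $\ell<p-3$, case (2) gives a longer range.

\subsection{Method and earlier work}
The global results are proved in \cite{Z} by writing down higher homotopies between the local Cartier maps as multi-index sums, writing down a second family to compare splittings, and joining local splittings by chains of elementary matrices. We avoid all three steps. Two local Cartier maps differ by the substitution
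$$\omega\mapsto\omega+dh(\omega),\qquad e\mapsto\exp(h(\theta))e,$$
where $h$ is the difference of the Frobenius liftings. If the values of $h$ are treated as polynomial variables, this substitution becomes an automorphism of a complex and satisfies the cocycle condition exactly. Gluing gives a complex $P$. Setting the variables to zero maps $P$ to the Higgs side, and evaluating them maps $P$ to the de Rham side. What remains is a count of degrees.

The closest earlier construction is the Koszul complex of Achinger-Suh, in particular its variant with symmetric powers and a multiplication map \cite[Theorem 2.8, Remark 2.9]{AS}. For the full complex with constant coefficients and $m=1$, our argument is a version of theirs. The use of a third complex built from the torsor of Frobenius liftings goes back to \cite{OV,Sch}, and the exponential gluing is that of \cite{LSZ}.

For the local theorem, an explicit map replaces the Artin-Hasse deformation of the Higgs field and the case by case analysis in \cite[\S3]{Z}. The map is suggested by the relation between de Rham cohomology and $p$-curvature in \cite{Katz,Og}. The monomial grading of \S2.4 is classical \cite{Katz,Kato} and is also used in \cite{SZ1,Z}. The change of gauge in \S5 is taken from \cite[\S4.7]{OV} and \cite[\S4.3]{Z}. No comparison theorem from these papers is used as an input.

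\subsection{Organization}
In \S2 we recall the definitions and treat a single coordinate chart. Theorems \ref{local}, \ref{global} and \ref{twisted} are proved in \S3, \S4 and \S5, respectively. Sections 3 and 4 are independent of each other.

\section{Preliminaries}
\subsection{Convention}
We identify the spaces of $X$ and $X'$, and put
$$\cO:=\cO_{X'},\qquad V:=F_*\cO_X,\qquad\Omega:=\Omega^1_{X'/k}(\log D'),\qquad T:=\Omega^\vee.$$
Tensor products are over $\cO$ unless marked otherwise. A prime denotes pullback to $X'$; thus $u'=u^p$ in $V$ for $u\in\cO_X$. Forms are written to the left of coefficients, and brackets are graded commutators.

For $\xi\in T$, let $\iota_\xi$ be contraction on $\Omega^*(E,\theta)$. Then $\theta_\xi:=[\theta,\iota_\xi]$ is the component of $\theta$ along $\xi$. The $\theta_\xi$ commute with each other, with $\theta$ and with all contractions. Nilpotence of level $\leq\ell$ means that any product of $\ell+1$ of them is zero.

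\subsection{Inverse Cartier transform}
We use the description in \cite{DI,LSZ} and \cite[\S2.5]{Z}. The local logarithmic liftings of $F$ form a torsor under $\mathcal Hom(\Omega,V)=V\otimes T$. A lifting $\tilde F_\alpha$ gives an $\cO$-linear map $\zeta_\alpha=d\tilde F_\alpha^*/p$ from $\Omega$ to closed logarithmic $1$-forms on $X$. The differences $h_{\alpha\beta}=(\tilde F_\beta^*-\tilde F_\alpha^*)/p\in V\otimes T$ satisfy
$$\zeta_\beta=\zeta_\alpha+dh_{\alpha\beta},\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.$$
By definition, $(H,\nabla)$ has local trivializations
$$\jmath_\alpha:(V\otimes E,d+\zeta_\alpha(\theta))\cong(H,\nabla),\qquad\jmath_\beta=\jmath_\alpha\circ\exp(h_{\alpha\beta}(\theta)),$$
where $\exp(y):=\sum_{j<p}y^j/j!$. So each lifting gives a morphism of complexes
$$\varphi_\alpha:=\textstyle\bigwedge^\bullet\zeta_\alpha\otimes\jmath_\alpha:\Omega^*(E,\theta)\to F_*\Omega^*(H,\nabla).$$

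\subsection{Hodge pairs of complexes}
A \emph{chart} is an open subset with \'etale coordinates $\tilde t_1,\dots,\tilde t_n$ over $W_2(k)$ such that $\tilde D=(\tilde t_1\cdots\tilde t_r=0)$. It carries the Frobenius lifting $\tilde t_i'\mapsto\tilde t_i^p$. Put $\omega_i=d\log t_i$ for $i\leq r$ and $\omega_i=dt_i$ for $i>r$, and let $\nabla_i,\theta_i$ be the corresponding components of $\nabla,\theta$. For $I\subset\{1,\dots,n\}$, write $\omega_I,t_I,\nabla_I,\theta_I$ for the products over $I$, and put $\bar I=I\cap\{1,\dots,r\}$. On a chart, the Hodge pairs of \cite[\S2.6]{Z} have the form
$$K^\bullet_\dR=\bigoplus_I\omega_I\otimes H_I,\qquad K^\bullet_\Hig=\bigoplus_I\omega'_I\otimes E_I.$$
We list the subsheaves $H_I\subset H$. One obtains $E_I\subset E$ on replacing $H,\nabla,t,g$ by $E,\theta,t',g'$.

\emph{Type I.} Either $H_I=H$, or $\theta$ has no poles and $K^*_\dR$ is the step $W_q$ of the weight filtration: $H_I=\sum t_JH$, summed over $J\subset\bar I$ with $|\bar I-J|\leq q$.

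\emph{Type II.} $H_I=\sum_{J\subset\bar I}t_J\nabla_{\bar I-J}H$. The resulting subcomplex is independent of the coordinates \cite[\S2.1]{SZ1}.

\emph{Type III.} Let $\tilde g$ be a function on $\tilde X$ whose divisor is a subdivisor of $\tilde D$, and put
$$K^\bullet_\dR=g\,\Omega^\bullet(H,\nabla)+d\log g\wedge\Omega^{\bullet-1}(H,\nabla).$$
Away from $(g=0)$ this is the full complex. On charts meeting $(g=0)$ we require $\tilde g=\tilde t_1\cdots\tilde t_s$, which is arranged by absorbing a unit into $\tilde t_1$, and we redefine $\omega_1:=d\log g$. Then $H_I=H$ if $1\in I$, and $H_I=gH$ otherwise.

\emph{Type IV.} Here $(E,\theta)=(\cO,0)$, the divisor $\tilde D$ is a disjoint union of fibers $(\tilde f=\tilde\lambda_j)$ of a function $\tilde f$, and $f$ is smooth outside $D$. Near each of these fibers the pair is of type I, or of type III for $\tilde g=\tilde f-\tilde\lambda_j$. Outside $D$ it consists of the full complexes. We require each chart to meet at most one of the fibers, and in that case to satisfy $\tilde f-\tilde\lambda_j=\tilde t_1\cdots\tilde t_s$.

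Put $\cT=T$ in types I and II. In type III, put
$$\cT=\{\xi\in T:\langle\xi,d\log g'\rangle\in g'\cO\}.$$
In type IV, impose this condition for every $g=f-\lambda_j$.

\begin{lemma}\label{stable}
\begin{itemize}
\item[\textup{(i)}] $K^\bullet_\dR$ and $K^\bullet_\Hig$ are stable under multiplication by forms without poles, and $K^\bullet_\Hig$ is stable under $\iota_\xi$ for $\xi\in\cT$.
\item[\textup{(ii)}] For any two charts, $h_{\alpha\beta}\in V\otimes\cT$.
\item[\textup{(iii)}] For a compatible splitting, $\cT=\bigoplus_i\cT_i$, where $\cT_i:=\cT\cap\Omega_i^\vee$.
\end{itemize}
\end{lemma}
\begin{proof}
In types I and II, each $H_I$ is an $\cO_X$-submodule stable under the $\nabla_i$. It depends only on $\bar I$, and $t_iH_I\subset H_{I\cup\{i\}}\subset H_I$. For type II these facts follow by induction from $H_{I\cup\{i\}}=t_iH_I+\nabla_iH_I$ (for $i\leq r$, $i\notin I$) and the Leibniz rule. The same holds for $E_I$. Hence both complexes are stable under forms without poles and under all logarithmic contractions. Statements (ii) and (iii) are trivial in these types.

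In type III, (i) is clear from the definition. If two charts meet $(g=0)$, both liftings send $\tilde g'$ to $\tilde g^p$, so $h_{\alpha\beta}(d\log g')=0$. On any other overlap $\cT=T$. This proves (ii). If $dg'$ lies in one summand, so does $d\log g'$. Each projection $T\to\Omega_i^\vee$ then either preserves or kills $\langle\xi,d\log g'\rangle$, which proves (iii). In type IV, apply these arguments near each fiber.
\end{proof}

\subsection{The Cartier quasi-isomorphism on a chart}
Fix a chart, identify $H$ with $V\otimes E$, and write $\varphi$ for $\varphi_\alpha$. The monomials $t^v$ with $0\leq v_i<p$ form a basis of $V$. Grade $F_*\Omega^*(H,\nabla)$ by $\mathbb F_p^n$, giving $t_i$ and $dt_i$ the $i$-th basis vector as multidegree, and giving $E$ and $d\log t_i$ multidegree zero. The forms $\zeta(\omega_i')$ are $\omega_i$ for $i\leq r$ and $t_i^{p-1}dt_i$ for $i>r$. They have multidegree zero, so $\nabla$ preserves the grading.

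An \emph{Euler field} is a vector field $\xi=\sum c_it_i\partial_i$ with $c_i\in\mathbb F_p$. Put $\xi(v)=\sum c_iv_i$. Cartan's formula gives
\begin{equation}\label{cartan}
[\nabla,\iota_\xi]=\xi(v)+\theta_{\xi'}\quad\text{in multidegree }v.
\end{equation}

\begin{lemma}\label{cartier}
The complex $F_*K^*_\dR$ is the direct sum of its homogeneous parts $K_v$, and $\varphi$ maps $K^*_\Hig$ isomorphically onto $K_0$. For $v\neq0$, the complex $K_v$ is contracted by $\iota_\xi(\xi(v)+\theta_{\xi'})^{-1}$ for some Euler field $\xi$. In particular, $\varphi:K^*_\Hig\to F_*K^*_\dR$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In every type, $H_I$ is a sum of graded subsheaves $t_J\nabla_LH$, with $J,L\subset\{1,\dots,r\}$ disjoint, and $E_I$ is the sum of the corresponding $t_J'\theta_LE$. The part of $\omega_I\otimes t_J\nabla_LH$ of multidegree zero is
$$\omega_I\otimes t_J\nabla_L\big((t_Jt_{I-\bar I})^{p-1}E\big)=\varphi(\omega'_I\otimes t'_J\theta_LE).$$
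This proves the first sentence.

Let $v\neq0$. By \eqref{cartan} and the nilpotence of $\theta_{\xi'}$, it suffices to find $\xi$ with $\xi(v)\neq0$ and $\iota_\xi K_v\subset K_v$. The second condition is automatic except for Kontsevich complexes. For those, if $v$ is not a multiple of the multidegree of $g$, choose $\xi$ with $\xi(v)\neq0$ and $\xi g=0$. If it is a multiple, then $v_1,\dots,v_s\neq0$, so every form of multidegree $v$ is divisible by $g$. Then $K_v$ is the same as for the full complex, and is stable under every Euler contraction.
\end{proof}

\section{De Rham-Higgs comparison ($df\neq0$)}
Work on a chart, and let $E$ be a vector bundle. Write $f=\sum_vf_v$ with $f_v\in\cO t^v$. Let $\mathfrak a\subset\cO_X$ be the ideal generated by the $f_v$ with $v\neq0$, and let $Z$ be its zero locus.

\begin{theorem}\label{local2}
There is a morphism of complexes
$$\varphi_f:(K^\bullet_\Hig,\theta-df'\wedge)\to F_*(K^\bullet_\dR,\nabla+df\wedge)$$
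which is a quasi-isomorphism on an open neighborhood of $Z$, and hence after completion along $Z$.
\end{theorem}
This implies Theorem \ref{local}: a closed point has a chart whose coordinates all vanish at it, and then it lies in $Z$.

\begin{proof}
\emph{The map.} Put $\eta_i=\omega_i$ for $i\leq r$ and $\eta_i=d\log t_i$ for $i>r$. The dual basis consists of Euler fields $\xi_i$, so $\xi_i^p=\xi_i$. Since $E$ is locally free, we may write
$$K^\bullet_\dR=\bigoplus_I\eta_I\otimes H_I^\circ,\qquad K^\bullet_\Hig=\bigoplus_I\eta'_I\otimes E_I^\circ,$$
with $H_I^\circ=t_{I-\bar I}H_I$ and $E_I^\circ=t'_{I-\bar I}E_I$. In these terms $\varphi$ is given by the inclusions $E_I^\circ\subset H_I^\circ$. The two twisted differentials are $\sum\eta_i\wedge\delta_i$ and $\sum\eta_i'\wedge\psi_i$, where
$$\delta_i=\xi_i+\theta_{\xi_i'}+\xi_i(f),\qquad\psi_i=\theta_{\xi_i'}-\xi_i(f)^p.$$
The $\delta_i$ are commuting $\cO$-linear operators which preserve every $H_I^\circ$. Apply Jacobson's formula $(\xi+y)^p=\xi^p+\xi^{p-1}(y)+y^p$ to $y=\theta_{\xi'_i}+\xi_i(f)$. It gives $\delta_i^p=\xi_i+\xi_i(f)+\xi_i(f)^p$, that is,
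$$\delta_i(1-\delta_i^{p-1})=\psi_i.$$
Therefore the following is a morphism of complexes:
$$\varphi_f(\eta'_I\otimes e):=\eta_I\otimes\prod_{i\notin I}(1-\delta_i^{p-1})\,e.$$

\emph{It is a quasi-isomorphism.} Filter the two complexes by $H_I^\circ\cap\mathfrak a^jH$ and $E_I^\circ\cap\mathfrak a^jH$ for $j\geq0$. The ideal $\mathfrak a$ is homogeneous, so the differentials and $\varphi_f$ respect these filtrations. So do the decomposition and the contractions of Lemma \ref{cartier}. Thus $\mathrm{gr}\,\varphi$ is a quasi-isomorphism for the untwisted differentials.

Now $\xi_i(f)=\sum_v\xi_i(v)f_v$ lies in $\mathfrak a$. Hence $f$ disappears from the graded differentials and from $\mathrm{gr}\,\varphi_f$. It follows that $\mathrm{gr}\,\varphi_f$ is the composite of $\mathrm{gr}\,\varphi$ with the unipotent automorphism given by $\prod_{i\notin I}(1-\theta_{\xi_i'}^{p-1})$ on the $I$-th summand. So the cone $C$ of $\varphi_f$ has acyclic graded pieces, and $\Fil^jC\to C$ is a quasi-isomorphism for all $j$.

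Let $x\in Z$, with maximal ideal $\mathfrak m\subset\cO_x$, and let $B$ be the finite $\cO_x$-module of cocycles of $C_x$. Some power of $\mathfrak a_x$ lies in $\mathfrak mV_x$. By the Artin-Rees lemma, applied inside a direct sum of copies of $H_x$, we have $B\cap\Fil^jC_x\subset\mathfrak mB$ for large $j$. Hence $\mathcal H^*(C)_x=\mathfrak m\mathcal H^*(C)_x$. By Nakayama's lemma, the coherent sheaf $\mathcal H^*(C)$ vanishes near $x$.
\end{proof}

\section{De Rham-Higgs comparison ($df=0$)}
Fix a compatible splitting and put $K:=\tau_{\leq b}K^*_\Hig$. By Lemma \ref{stable}(i), $K$ is stable under $\iota_\xi$, and hence under $\theta_\xi$, for $\xi\in\cT$. We construct morphisms of complexes
\begin{equation}\label{roof}
K\xleftarrow{\ \epsilon\ }P\xrightarrow{\ \mu\ }F_*K^*_\dR.
\end{equation}

\subsection{The complex $P$}
Let
$$R:=\mathrm{Sym}(V^{\oplus m})\otimes\textstyle\bigwedge^\bullet(V^{\oplus m})$$
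be the de Rham complex of the $\cO$-algebra $\mathrm{Sym}(V^{\oplus m})$ relative to $\cO$. For $u\in V$, let $[u]_i\in R^0$ denote $u$ placed in the $i$-th copy of $V$. Giving $[u]_i$ and $d[u]_i$ the $i$-th basis vector of $\mathbb N^m$ as weight, we obtain a decomposition $R=\bigoplus_wR_w$ into complexes of vector bundles, with $R_0=\cO$. There are two morphisms of differential graded $\cO$-algebras,
$$R\to\cO,\quad[u]_i\mapsto0,\qquad\text{and}\qquad\mathrm{ev}:R\to F_*\Omega^*_{X/k},\quad[u]_i\mapsto u.$$
The first induces $\epsilon:R\otimes\Omega^*(E,\theta)\to\Omega^*(E,\theta)$. The second induces, for each Frobenius lifting, a morphism of complexes
$$\mu_\alpha:R\otimes\Omega^*(E,\theta)\to F_*\Omega^*(H,\nabla),\qquad\rho\otimes y\mapsto\mathrm{ev}(\rho)\wedge\varphi_\alpha(y).$$

\begin{construction}
For $h\in V\otimes\cT$, define $[h]:\Omega\to R^0$ by $[h](\omega)=[h(\omega)]_i$ for $\omega\in\Omega_i$. Let $\sigma_h$ be the $R$-algebra automorphism of $R\otimes\bigwedge^\bullet\Omega$ which sends $\omega\in\Omega$ to $\omega+d[h](\omega)$. On $R\otimes\Omega^*(E,\theta)$, put
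$$G_h:=\exp([h](\theta))\circ(\sigma_h\otimes\mathrm{id}_E).$$

For $w\in\mathbb N^m$, consider the products of operators $\iota_\xi$ and $\theta_\xi$ which consist of $w_i$ factors with $\xi\in\cT_i$ for each $i$. Let $K(w)\subset K$ be the sum of the images of $K$ under these products; in particular $K(0)=K$. It is a subcomplex, because $[\theta,\iota_\xi]=\theta_\xi$ and $[\theta,\theta_\xi]=0$. Put
$$Q:=K\oplus N\ \subset\ R\otimes\Omega^*(E,\theta),\qquad N:=\bigoplus_{w\neq0}R_w\otimes K(w).$$
\end{construction}

\begin{lemma}\label{glue}
The $G_h$ are automorphisms of complexes which preserve $Q$, and
$$G_{h_1}G_{h_2}=G_{h_1+h_2},\qquad\epsilon G_h=\epsilon,\qquad\mu_\alpha G_{h_{\alpha\beta}}=\mu_\beta.$$
\end{lemma}
\begin{proof}
Put $\vartheta=[h](\theta)$. Any product of $p$ operators $\theta_\xi$ vanishes, so the truncated exponential turns sums into products and satisfies $d\exp(\vartheta)=\exp(\vartheta)d\vartheta$. The differential of $R\otimes\Omega^*(E,\theta)$ is $d+\theta$, and
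$$\sigma_h\circ(d+\theta)=(d+\theta+d\vartheta)\circ\sigma_h,\qquad\exp(\vartheta)\circ(d+\theta+d\vartheta)=(d+\theta)\circ\exp(\vartheta).$$
So $G_h$ commutes with the differential. The substitutions commute with the exponentials, and both turn sums in $h$ into composites. This gives the first identity, and invertibility. The second identity holds because $\epsilon$ kills $[u]_i$ and $d[u]_i$. The third restates the formulas $\zeta_\beta=\zeta_\alpha+dh_{\alpha\beta}$ and $\jmath_\beta=\jmath_\alpha\exp(h_{\alpha\beta}(\theta))$.

By the first identity and Lemma \ref{stable}(iii), it suffices to check $G_hQ\subset Q$ for $h=u\otimes\xi$ with $\xi\in\cT_i$. In this case
$$G_h=\exp([u]_i\theta_\xi)\,(1+d[u]_i\,\iota_\xi),$$
and both $[u]_i\theta_\xi$ and $d[u]_i\,\iota_\xi$ preserve $Q$ by the definition of $K(w)$.
\end{proof}

Cover $X$ by charts $U_\alpha$. By Lemmas \ref{stable}(ii) and \ref{glue}, the complexes $Q|_{U_\alpha}$ glue along the $G_{h_{\alpha\beta}}$ to a complex $P$, and the maps $\epsilon$ and $\mu_\alpha$ glue as well. By Lemmas \ref{stable}(i) and \ref{cartier}, $\mu_\alpha(Q)\subset F_*K^*_\dR$. This defines \eqref{roof}.

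\subsection{Proof of Theorem \ref{global}}
\begin{lemma}\label{poincare}
Under hypothesis $(1)$, $N$ is contractible. Under hypothesis $(2)$, $\mathcal H^j(N)=0$ for $j\geq a$.
\end{lemma}
\begin{proof}
A product which is nonzero on $K$ has at most $\ell$ factors $\theta_\xi$, and at most $\min(b,\rank\Omega_i)$ factors $\iota_\xi$ with $\xi\in\cT_i$. Under (1), therefore, $K(w)=0$ unless all $w_i<p$. Contraction with the radial vector field of the $i$-th copy of $V$ is a null-homotopy of multiplication by $w_i$ on $R_w$. So $R_w$ is contractible if $0<w_i<p$ for some $i$. This proves the first claim.

For the second, choose locally a basis $y_1,y_2,\dots$ of $V^{\oplus m}$ adapted to the summands. Then $R_w$ is a direct sum of subcomplexes indexed by certain monomials $y^\nu$ of degree $|w|=\sum w_i$. The subcomplex of $y^\nu$ is spanned by the forms $y^\nu\bigwedge_{l\in L}dy_l/y_l$ with $L\subset\{l:\nu_l\neq0\}$. If $p\nmid\nu_l$ for some $l$, it is contracted by $\nu_l^{-1}\iota_{y_l\partial/\partial y_l}$. Otherwise $|w|=pc$ with $c\geq1$, at most $c$ variables occur in $y^\nu$, and the subcomplex lies in degrees $\leq c$.

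On the other hand, $K(w)$ lies in degrees $\leq b+\ell-|w|$, since a nonzero product contains at least $|w|-\ell$ contractions. So, apart from contractible summands, $N$ is a sum of complexes in degrees
$$\leq c+b+\ell-pc\leq b+\ell-p+1<a.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
On a chart we have $P=K\oplus N$. By Lemma \ref{poincare}, the inclusion $K\to P$ is an isomorphism on $\mathcal H^j$ for $j\geq a$. Its composite with $\epsilon$ is the identity. Its composite with $\mu$ is $\varphi_\alpha$, which is an isomorphism on $\mathcal H^j$ for $j\leq b$ by Lemma \ref{cartier}. Hence $\tau_{[a,b]}\epsilon$ and $\tau_{[a,b]}\mu$ are quasi-isomorphisms, and we put
$$\Phi:=(\tau_{[a,b]}\mu)\circ(\tau_{[a,b]}\epsilon)^{-1}.$$

A reordering or merging of the summands is given by a surjection $\pi$ of index sets. Let $\bar P$ be the complex of the new splitting. The substitution $[u]_i\mapsto[u]_{\pi(i)}$ commutes with $G_h$, $\epsilon$ and $\mu_\alpha$, and carries $Q$ into its counterpart. It therefore defines a morphism $P\to\bar P$ compatible with both arrows of \eqref{roof}. So the two isomorphisms $\Phi$ agree.
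\end{proof}

\subsection{Higher homotopies}
The statements on \v Cech complexes follow formally from \eqref{roof}. Let $\mathcal L$ be the sheaf of Frobenius liftings which differ from those of the charts by sections of $V\otimes\cT$. In types I and II it contains all liftings. As a torsor under a coherent sheaf, it has a section on every affine open subset.

\begin{proposition}
Assume $(1)$, and let $a=0$. The maps $\varphi_{\tilde F}$, for $\tilde F\in\mathcal L$, extend to an $\mathcal L$-indexed $\infty$-homotopy in the sense of \cite[\S4.1]{Z}. For an open affine covering $\mathcal U$ with chosen sections of $\mathcal L$, it gives a quasi-isomorphism
$$\tau_{\leq b}K^*_\Hig\to\check{\mathcal C}(\mathcal U,\tau_{\leq b}F_*K^*_\dR)$$
representing $\Phi$. Reordering or merging summands, subject to $(1)$, changes this map by a homotopy.
\end{proposition}
\begin{proof}
By Lemma \ref{glue}, a section $\tilde F_i$ of $\mathcal L$ identifies $P$ with $K\oplus N$. It thus gives a section $S_i:K\to P$ of $\epsilon$ with $\mu S_i=\varphi_{\tilde F_i}$. By Lemma \ref{poincare} it also gives a map $\kappa_i:P\to\ker\epsilon$ of degree $-1$ with $[d_P,\kappa_i]=1-S_i\epsilon$. Put $S_{0\cdots j}:=\kappa_0\cdots\kappa_{j-1}S_j$. The Leibniz rule and induction give
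$$[d,S_{0\cdots j}]=\sum_{i=0}^j(-1)^iS_{0\cdots\hat i\cdots j}\qquad(j\geq1).$$
Up to sign conventions, this is the identity defining an $\infty$-homotopy, and it is inherited by the $\mu S_{0\cdots j}$.

Use the total differential $\check\delta+(-1)^jd$ in \v Cech degree $j$. The maps $(-1)^{j(j-1)/2}S_{0\cdots j}$ then form a morphism $S:K\to\check{\mathcal C}(\mathcal U,P)$ such that $\epsilon S$ is the augmentation. Hence $\mu S$ represents $\Phi$. It lands in the truncated complex for degree reasons.

After a reordering or merging, the two morphisms to $\check{\mathcal C}(\mathcal U,\bar P)$ differ by a morphism to $\check{\mathcal C}(\mathcal U,\ker\bar\epsilon)$. This complex is contractible. Indeed, apply $(-1)^j\bar\kappa_0$ in \v Cech degree $j$. Its commutator with the total differential is the identity plus an operator raising the \v Cech degree, and so is invertible.
\end{proof}

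\section{Exponential twisting by a semistable family}
\begin{proof}[Proof of Theorem \ref{twisted}]
Outside $D$ the form $df'$ has no zeros, so the Higgs complex is acyclic there. By Theorem \ref{local}, so is the de Rham complex. In $D(X')$, each complex is therefore the direct sum of its sheaf-theoretic restrictions to the disjoint fibers $(f=\lambda_j)$. We may thus shrink $X$ around one fiber, translate $\tilde f$, and assume that $\tilde f=\tilde t_1\cdots\tilde t_s$ on every chart.

Put $\hat\cO=\cO\otimes_{k[z]}k[[z]]$, where $z$ acts as $f'$. It is flat over $\cO$, and the cohomology sheaves of both complexes are killed by a power of $f'$. So tensoring with $\hat\cO$ does not change either complex in $D(X')$. Now put
$$\gamma(z)=\sum_{j\geq0}z^{p^j-1}\in k[[z]]^\times,\qquad(E,\theta)=(\hat\cO,-\gamma(f')df').$$
On every chart $\zeta_\alpha(df')=f^{p-1}df$, and $h_{\alpha\beta}(df')=0$. The formulas of \S2.2 therefore give
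$$(H,\nabla)=\Big(V\otimes\hat\cO,\ d-\sum_{j\geq1}f^{p^j-1}df\Big).$$
There are isomorphisms of complexes
$$(K^\bullet_\Hig\otimes\hat\cO,-df'\wedge)\cong(K^\bullet_\Hig\otimes\hat\cO,\theta),\qquad(K^\bullet_\dR\otimes\hat\cO,d+df\wedge)\cong(K^\bullet_\dR\otimes\hat\cO,\nabla).$$
The first is multiplication by $\gamma(f')^j$ in degree $j$. The second is multiplication by the Artin-Hasse exponential of $f$, a unit of $V\otimes\hat\cO$ with logarithmic derivative $\sum_{j\geq0}f^{p^j-1}df$.

We apply \S4 to the two targets, with $\cT$ replaced by the kernel of $d\log f'$. Lemma \ref{stable} holds for this smaller sheaf, with the same proof. The Higgs field $\theta$ is not nilpotent, but nilpotence entered the proof of Theorem \ref{global} in only two ways. First, it bounded the length of nonzero products of operators $\theta_\xi$ with $\xi\in\cT$. These operators are now zero, so the bound holds with $\ell=0$. Second, it made $\xi(v)+\theta_{\xi'}$ invertible in Lemma \ref{cartier}. For an Euler field we now have $\theta_{\xi'}\in zk[[z]]$, so this operator is a unit of $k[[z]]$ whenever $\xi(v)\neq0$. Hence \S4 applies, and the theorem follows.
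\end{proof}

\end{document}
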